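\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Poisson domination for superstable Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of particles in $\R^d$ interacting through a superstable and lower regular pair potential, a class which contains the Lennard--Jones gas. Ruelle proved in 1970 that the correlation functions of such a system are bounded by those of a Poisson process. We show that the comparison holds in the much stronger sense of stochastic domination: at every temperature and activity, every tempered Gibbs measure can be realised as a subset of a homogeneous Poisson process. The classical domination theorem requires local stability, which fails for potentials that have an attractive well and no hard core.

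We also determine the optimal dominating intensity at low activity $z$. For integrable potentials it is asymptotic to $e^{\beta B}z$, where $\beta$ is the inverse temperature and $B$ is the stability constant. As an application, we obtain a subcritical phase for Boolean percolation over these processes under the optimal moment condition on the radii.
\end{abstract}

\section{Introduction}

A classical gas in a bounded Borel set $\Lambda\subset\R^d$ is described by a random finite set $\eta\subset\Lambda$. Its law $\mu_\Lambda$ gives a bounded measurable function $G$ the expectation
\[
\mu_\Lambda[G]=\frac1{Z_\Lambda}\sum_{n\ge0}\frac{z^n}{n!}\int_{\Lambda^n}G(\{p_1,\dots,p_n\})\,e^{-\beta H(\{p_1,\dots,p_n\})}\,\dd p_1\cdots\dd p_n .
\]
Here $z>0$ is the \emph{activity}, $\beta>0$ is the \emph{inverse temperature}, $Z_\Lambda$ normalises the measure, and
\[
H(\eta)=\sum_{\{p,q\}\subset\eta}\phi(p-q)
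\]
for an even measurable \emph{pair potential} $\phi:\R^d\to\R\cup\{+\infty\}$. Three examples are worth keeping in mind.
\begin{enumerate}
\item[$(i)$] The ideal gas, $\phi=0$. This is the Poisson process of intensity $z$, whose law we denote by $\Pi_z$.
\item[$(ii)$] Repulsive gases, $\phi\ge0$, such as hard spheres and the Strauss process.
\item[$(iii)$] The Lennard--Jones gas, $\phi(p)=|p|^{-12}-2|p|^{-6}$, in dimension $d\le5$.
\end{enumerate}

Many estimates for an interacting gas come from comparing it with an ideal one. The strongest comparison of this kind is \emph{stochastic domination}, written $\mu\preceq\Pi_\lambda$, which means that the gas can be coupled with a Poisson process of intensity $\lambda$ so as to be a subset of it. By a criterion of Preston \cite{Preston} and Georgii and K\"uneth \cite{GK}, this holds uniformly in the volume when $\phi$ is \emph{locally stable}, that is, when the energy of adding one particle to a configuration of finite energy is bounded from below. The criterion is a basic tool in perfect simulation \cite{KM}, percolation \cite{Stucki}, disagreement couplings \cite{HH,LO} and limit theorems \cite{HOS}.

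Local stability is a serious restriction. If $\phi$ is finite away from the origin and $\phi\le-c<0$ on some ball, then $n$ particles placed close together create a well of depth $cn$. In particular, the Lennard--Jones gas is not locally stable. Stucki \cite[Section 3]{Stucki} points out that the domination argument therefore leaves out the most important example from statistical physics.

The natural setting for such potentials is that of Ruelle \cite{Ruelle}. For $x\in\Z^d$, let $\|x\|$ be the supremum norm, let $\Delta_x=x+[0,1)^d$, and put $n_x(\eta)=|\eta\cap\Delta_x|$. We assume the following.
\begin{itemize}
\item[\textbf{(C1)}] \textbf{(Superstability)} There are $A>0$ and $A'\ge0$ such that, for every finite $\eta$,
\[
H(\eta)\ge A\sum_{x\in\Z^d}n_x(\eta)^2-A'|\eta| .
\]
\item[\textbf{(C2)}] \textbf{(Lower regularity)} There is a non-increasing $\Psi:\{0,1,\dots\}\to[0,\infty)$ with $\overline\Psi:=\sum_{v\in\Z^d}\Psi(\|v\|)<\infty$ such that $\phi(p-q)\ge-\Psi(\|x-y\|)$ whenever $p\in\Delta_x$ and $q\in\Delta_y$.
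\end{itemize}
Ruelle showed that, under these conditions, the correlation functions satisfy $\rho_n\le\lambda^n$ for some $\lambda$ that does not depend on the volume. This estimate, known as \emph{Ruelle's bound}, underlies much of the theory of continuum gases in infinite volume.

Ruelle's bound is necessary for domination by $\Pi_\lambda$, but it is not sufficient for domination by any Poisson process. For example, one independent uniform point in each $\Delta_x$ gives $\rho_n\le1$, yet this process leaves no box empty, whereas a Poisson process does. It is thus natural to ask whether superstable gases are dominated by Poisson processes. We have not seen this stated as a formal conjecture, but to our knowledge the answer was unknown beyond the locally stable case, even for small $z$. Our main result answers the question for the whole of Ruelle's class. Tempered Gibbs measures are defined in Section~\ref{sec:model}.

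\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\beta>0$, and let $\phi$ satisfy \textup{(C1)} and \textup{(C2)}. There is a constant $C=C(d,\beta,\phi)$ such that for every $z>0$, with
\[
\lambda=Cz(1+z)^{C},
\]
we have $\mu_\Lambda\preceq\Pi_\lambda$ for every bounded Borel set $\Lambda$, and $\mu\preceq\Pi_\lambda$ for every tempered Gibbs measure $\mu$. If $\mu$ is translation invariant, then the monotone coupling of $\mu$ and $\Pi_\lambda$ can be chosen translation invariant.
\end{theorem}

No uniqueness or mixing is assumed, so the theorem covers every phase of the gas. It does not assert domination uniformly over boundary conditions, as local stability does.

At low activity we can identify the best intensity. The \emph{stability constant} of $\phi$ is
\[
B=\sup_{n\ge1}\ \operatorname*{ess\,sup}_{p_1,\dots,p_n}\Big(-\frac1nH(\{p_1,\dots,p_n\})\Big)\in[0,A'] .
\]

\begin{theorem}\label{thm:low}
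In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[$(i)$] There are $z_0,C>0$ such that for $z\le z_0$ the conclusions of Theorem~\ref{thm:main} hold with $\lambda=(1+C\sqrt z)\,e^{\beta B}z$.
\item[$(ii)$] Suppose also that $\phi$ is integrable, in the sense that $\int|1-e^{-\beta\phi(p)}|\,\dd p<\infty$. For every $\varepsilon\in(0,1)$ there is $z_1>0$ such that, if $z\le z_1$ and some tempered Gibbs measure is dominated by $\Pi_\lambda$, then $\lambda\ge(1-\varepsilon)e^{\beta B}z$.
\end{enumerate}
\end{theorem}

Thus the cost of covering a dilute gas by an ideal one is set by the ground state energy per particle, although nearly all of its particles are far from each other.

Let us describe the proof of Theorem~\ref{thm:main}. We attach to each configuration a dense region, whose components we call polymers. The region solves a variational problem in which the mass $\sum n_x^2$ of a set competes with the volume of a neighbourhood of the set. This definition makes the region increase with the configuration, and it forces each polymer to interact only weakly with its surroundings. Particles outside the polymers feel a field that is bounded from below, so the classical criterion applies to them. Emptying a polymer lowers the energy by a multiple of its mass and leaves the other polymers intact, so the polymers satisfy a conditional Peierls bound.

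It remains to turn this bound into domination. One could dominate the polymers by a Poisson process of polymers, as is done for contours in \cite{FFG}. On a lattice, one can go on to compare a union of independent sets with a product measure, see \cite{LSS,Spinka}. In the continuum this route is closed, because already a Poisson number of pairs has a heavier tail than every Poisson variable. We instead embed the polymers one at a time in a single Poisson process, using the fact that they are disjoint. Each unsuccessful attempt costs only a small fraction of the intensity. For Theorem~\ref{thm:low} we use a different decomposition, under which the Poisson process itself is a hard-core gas of clusters, and we compare two such gases directly.

Removing a dense cube and paying for it by superstability is the idea of Ruelle \cite{Ruelle}, and Lemma~\ref{lem:moment} below is a version of his estimate. For unbounded spins on graphs, Panagiotis and Veitch \cite{PV} cut out clusters of large spins of arbitrary shape. They also prove the closest lattice analogue of Theorem~\ref{thm:main}, namely domination by a product measure for nearest-neighbour ferromagnets with super-Gaussian single-site measures, by means of Glauber dynamics. The decomposition that we use at low activity is a variant of the cumulative merging of M\'enard and Singh \cite{MS}.

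\subsection{Paper organisation}
Section~\ref{sec:prelim} contains the notation and the conditional form of the Peierls argument. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:low} in Section~\ref{sec:low}. Section~\ref{sec:app} gives the application to percolation.

\section{Definitions and preliminaries}\label{sec:prelim}

Conditions (C1) and (C2) are preserved when $\phi$ is replaced by $\beta\phi$, so from now on we take $\beta=1$.

\subsection{Definition of the model}\label{sec:model}

A \emph{configuration} is a locally finite subset of $\R^d$. For $x\in\Z^d$, an integer $r\ge0$ and $S\subset\Z^d$, let
\[
Q_r(x)=\{y\in\Z^d:\|y-x\|\le r\},\qquad Q_r=Q_r(0),\qquad S^r=\bigcup_{x\in S}Q_r(x).
\]
We write $\Delta_S=\bigcup_{x\in S}\Delta_x$, $\Lambda_r=\Delta_{Q_r}$ and $\eta_S=\eta\cap\Delta_S$. The \emph{mass} of $S$ is
\[
m(S)=m_\eta(S)=\sum_{x\in S}n_x(\eta)^2 .
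\]
A configuration is \emph{tempered} if $\sup_r m(Q_r)/|Q_r|<\infty$.

On finite configurations we use the measure $\dd\eta$ which equals $\dd p_1\cdots\dd p_n/n!$ on configurations with $n$ points. It satisfies the standard identity
\begin{equation}\label{eq:split}
\int\sum_{\zeta\subset\eta}G(\zeta,\eta\setminus\zeta)\,\dd\eta=\iint G(\zeta,\xi)\,\dd\zeta\,\dd\xi\qquad(G\ge0).
\end{equation}
Let $W(\eta,\tau)=\sum_{p\in\eta}\sum_{q\in\tau}\phi(p-q)$. Given a bounded Borel set $\Lambda$ and a tempered $\tau\subset\Lambda^c$, let $\mu_\Lambda^\tau$ be the probability measure on finite subsets of $\Lambda$ with density proportional to
\begin{equation}\label{eq:f}
f(\eta)=z^{|\eta|}e^{-H(\eta)-W(\eta,\tau)} .
\end{equation}
By (C2), the negative terms of $W(\eta,\tau)$ add up to at least $-C(\Lambda,\tau)|\eta|$. Hence $\mu^\tau_\Lambda$ is well defined, and dominated convergence gives
\begin{equation}\label{eq:tv}
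\big\|\mu_\Lambda^{\tau\cap\Lambda_M}-\mu_\Lambda^\tau\big\|_{\mathrm{TV}}\to0\qquad\text{as }M\to\infty .
\end{equation}

\begin{definition}
A tempered Gibbs measure is a probability measure $\mu$ on tempered configurations such that, for every bounded Borel set $\Lambda$, the conditional law of $\eta\cap\Lambda$ given $\eta\setminus\Lambda=\tau$ is $\mu_\Lambda^\tau$.
\end{definition}

Such measures exist for every $z$ when $\phi$ is integrable and satisfies (C1) and (C2) \cite{Ruelle}. We will also use the familiar fact that, in a graph of maximal degree $D$, a given vertex lies in at most $(eD)^k$ connected sets of size $k$.

\subsection{Stochastic domination}

A function $G$ is \emph{increasing} if $G(\eta)\le G(\eta')$ whenever $\eta\subset\eta'$. We write $\nu\preceq\nu'$ if $\nu[G]\le\nu'[G]$ for all bounded measurable increasing $G$. By Strassen's theorem \cite{Strassen}, this is equivalent to the existence of a coupling with $\eta\subset\eta'$.

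The order on counting measures is closed in the vague topology, so weak limits of monotone couplings are monotone. This has two consequences. First, it suffices to test $\nu\preceq\nu'$ on functions that depend on a bounded region. Second, if $\nu\preceq\nu'$ are both translation invariant, we may average a monotone coupling over the translations in a large cube and take a subsequential limit, which is a translation invariant monotone coupling. The last assertion of Theorem~\ref{thm:main} therefore follows from the others.

We write $|\nu|$ for the total mass of $\nu$, and $\nu*\nu'$ for the image of $\nu\otimes\nu'$ under taking the union. The law of the Poisson process with intensity function $g$ is $\Pi_g$. We need the following case of the classical criterion.

\begin{theorem}[{\cite{Preston}, \cite[Theorem 1.1]{GK}}]\label{thm:GK}
Let $\nu$ be a probability measure on the finite subsets of a bounded set $\Lambda$, with density $h$ with respect to $\dd\eta$, and let $g:\Lambda\to(0,\infty)$ be bounded and measurable. If $h(\eta\cup\{p\})\le g(p)h(\eta)$ for all $\eta$ and $p\notin\eta$, then $\nu\preceq\Pi_g$. If the reverse inequality holds for all $\eta$ and $p\notin\eta$, then $\nu\succeq\Pi_g$.
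\end{theorem}

\subsection{Packings}

Fix a bounded Borel set $\Lambda$ and non-empty bounded Borel sets $D_1,D_2,\dots\subset\R^d$. For each $j$, let $u_j$ be a measure on the non-empty finite subsets of $D_j\cap\Lambda$.

\begin{definition}\label{def:packing}
A sequence of random configurations $\zeta_j\subset D_j\cap\Lambda$ is a packing with weights $(u_j)$ if, almost surely,
\begin{enumerate}
\item[$(i)$] only finitely many $\zeta_j$ are non-empty, and the corresponding sets $D_j$ are pairwise disjoint;
\item[$(ii)$] for every $j$ we have $\nu_j\le u_j$, where $\nu_j$ is the conditional law of $\zeta_j$ given $\zeta_1,\dots,\zeta_{j-1}$, restricted to non-empty configurations.
\end{enumerate}
\end{definition}

Property $(ii)$ will always come from the following lemma.

\begin{lemma}\label{lem:peierls}
Let $\eta\subset\Lambda$ have density proportional to $f$, and let $\zeta_j=\zeta_j(\eta)\subset\eta$ be measurable functions of $\eta$. Suppose that whenever $\zeta=\zeta_j(\eta)$ is non-empty,
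\[
f(\eta)\le w_j(\zeta)f(\eta\setminus\zeta)\qquad\text{and}\qquad\zeta_i(\eta\setminus\zeta)=\zeta_i(\eta)\quad\text{for all }i<j .
\]
Then $\nu_j(\dd\zeta)\le w_j(\zeta)\,\dd\zeta$ almost surely.
\end{lemma}

\begin{proof}
Normalise $f$ and write $Y(\eta)=(\zeta_i(\eta))_{i<j}$. For measurable $G\ge0$, the hypotheses and \eqref{eq:split} give
\begin{align*}
\mathbb E\big[G(Y,\zeta_j)\one_{\zeta_j\ne\emptyset}\big]
&\le\int\sum_{\emptyset\ne\zeta\subset\eta}G(Y(\eta\setminus\zeta),\zeta)\,w_j(\zeta)f(\eta\setminus\zeta)\,\dd\eta\\
&=\mathbb E\int_{\zeta\ne\emptyset}G(Y,\zeta)\,w_j(\zeta)\,\dd\zeta .\qedhere
\end{align*}
\end{proof}

By property $(i)$, to dominate $\bigcup_j\zeta_j$ by a given measure it is enough to dominate $\zeta_1\cup\dots\cup\zeta_J$ for each $J$. With $J$ fixed, let $\mathcal L_j$ be the conditional law of $\zeta_{j+1}\cup\dots\cup\zeta_J$ given $\zeta_1,\dots,\zeta_j$, and write $\mathcal L_j^\zeta$ for its value when $\zeta_j=\zeta$. Then $\mathcal L_J=\delta_\emptyset$ and
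\begin{equation}\label{eq:recursion}
\mathcal L_{j-1}=\int\big(\delta_\zeta*\mathcal L_j^\zeta\big)\,\nu_j(\dd\zeta)+(1-|\nu_j|)\,\mathcal L_j^\emptyset .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin by fixing the constants. By dominated convergence,
\[
\varepsilon_R:=\sum_{v\in\Z^d}\Big(\Psi(\|v\|)\min\{1,\|v\|/R\}+\Psi(\max\{\|v\|,R\})\Big)\to0\qquad\text{as }R\to\infty .
\]
Fix an integer $R\ge1$ such that $10^d\,\overline\Psi\varepsilon_R\le A^2/4$. It does not depend on $z$. Put
\[
t=\min\{z,1\},\qquad b=A'+\log^+z,\qquad\kappa=2+b^2/A,
\]
and define $K$ by
\begin{equation}\label{eq:K}
\tfrac A8\,5^{-d}K=3\kappa|Q_R|+\log\big(4e|Q_{2R}|\big).
\end{equation}
In particular, $K\le C(1+\log^+z)^2$.

The first lemma describes the sets that can be emptied at a profit. We call a finite set $S\subset\Z^d$ \emph{isolated} for a configuration $\eta$ if
\begin{align}
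m(S^s\setminus S)&\le10^d\,\frac sR\,m(S)&&\text{for }1\le s\le R,\label{eq:iso1}\\
\sum_{x\in S}m(Q_s(x)\setminus S)&\le10^d\,|Q_s|\,m(S)&&\text{for }s\ge R.\label{eq:iso2}
\end{align}

\begin{lemma}\label{lem:energy}
If $S$ is isolated for a tempered configuration $\eta$, and $\zeta=\eta_S$, then
\[
z^{|\zeta|}e^{-H(\zeta)-W(\zeta,\eta\setminus\zeta)}\le t^{|\zeta|}\exp\Big((\kappa-2)|S|-\frac A4m(S)\Big).
\]
\end{lemma}

\begin{proof}
Let $c_s=\Psi(s)-\Psi(s+1)\ge0$, so that for every $r\ge0$,
\begin{equation}\label{eq:layer}
\Psi(\max\{\|v\|,r\})=\sum_{s\ge r}c_s\one_{v\in Q_s}.
\end{equation}
Treating the pairs with $\|x-y\|\le R$ and $\|x-y\|>R$ separately, we get
\begin{align*}
\sum_{x\in S,\,y\notin S}\Psi(\|x-y\|)\,n_y^2
&\le\sum_{1\le\|v\|\le R}\Psi(\|v\|)\,m(S^{\|v\|}\setminus S)+\sum_{s\ge R}c_s\sum_{x\in S}m(Q_s(x)\setminus S)\\
&\le10^d\varepsilon_R\,m(S).
\end{align*}
By (C2), the Cauchy--Schwarz inequality and the choice of $R$,
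\[
-W(\zeta,\eta\setminus\zeta)\le\sum_{x\in S,\,y\notin S}\Psi(\|x-y\|)\,n_xn_y\le\big(\overline\Psi m(S)\big)^{1/2}\big(10^d\varepsilon_Rm(S)\big)^{1/2}\le\frac A2m(S).
\]
By (C1), the left-hand side in the statement is thus at most $t^{|\zeta|}\exp(b|\zeta|-\frac A2m(S))$. To finish, sum the inequality $bn_x\le\frac A4n_x^2+b^2/A$ over $x\in S$.
\end{proof}

We now construct the dense region of a finite configuration $\eta$. A cube $Q_r(x)$ is \emph{heavy} if $r\ge R$ and $m(Q_r(x))\ge K|Q_r|$. Let $U_0(\eta)$ be the union of the heavy cubes, which is a finite set. For finite $S\subset\Z^d$, define
\[
F_\eta(S)=m_\eta(S)-K|S^R| .
\]
Since $(S\cup S')^R=S^R\cup S'^R$ and $(S\cap S')^R\subset S^R\cap S'^R$, we have
\begin{equation}\label{eq:supermod}
F_\eta(S\cup S')+F_\eta(S\cap S')\ge F_\eta(S)+F_\eta(S').
\end{equation}
Consider the problem of maximising $F_\eta(S)$ over finite sets $S\supset U_0(\eta)$. Among the sets with $F_\eta(S)\ge F_\eta(U_0(\eta))$, the integers $m(S)$ and $|S^R|$ are bounded. Hence maximisers exist and have bounded size. By \eqref{eq:supermod}, a union of two maximisers is a maximiser, so there is a largest one, which we denote by $U(\eta)$.

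Call a subset of $\Z^d$ \emph{$2R$-connected} if it is connected in the graph that joins sites at distance at most $2R$. The \emph{polymers} of $\eta$ are the $2R$-connected components of $U(\eta)$. The points of $\eta$ outside $\Delta_{U(\eta)}$ are called \emph{free}.

\begin{lemma}\label{lem:removal}
Deleting a free point from $\eta$ does not change $U(\eta)$. If $\gamma$ is a polymer of $\eta$, then $U(\eta\setminus\eta_\gamma)=U(\eta)\setminus\gamma$.
\end{lemma}

\begin{proof}
Let $\eta'\subset\eta$, and write $U=U(\eta)$ and $U'=U(\eta')$. We first show that $U'\subset U$, by the usual argument for supermodular functions \cite{Topkis}. Since $U_0(\eta')\subset U_0(\eta)$, the set $U\cap U'$ is a competitor in the problem for $\eta'$. By \eqref{eq:supermod} and the inequality $m_\eta\ge m_{\eta'}$,
\[
F_\eta(U\cup U')-F_\eta(U)\ge F_\eta(U')-F_\eta(U\cap U')\ge F_{\eta'}(U')-F_{\eta'}(U\cap U')\ge0 .
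\]
So $U\cup U'$ is a maximiser for $\eta$, and $U'\subset U$.

Distinct polymers $\gamma$ of $\eta$ have disjoint neighbourhoods $\gamma^R$. Hence $F_{\eta'}(S)=\sum_\gamma F_{\eta'}(S\cap\gamma)$ for $S\subset U$, and it follows that
\begin{equation}\label{eq:local}
U'\cap\gamma\text{ is the largest maximiser of }F_{\eta'}(S)\text{ subject to }U_0(\eta')\cap\gamma\subset S\subset\gamma .
\end{equation}
A cube that is heavy for $\eta'$ is heavy for $\eta$, so it lies in a single polymer of $\eta$. Thus $U_0(\eta')\cap\gamma$ is the union of the cubes inside $\gamma$ that are heavy for $\eta'$, and \eqref{eq:local} shows that $U'\cap\gamma$ is determined by $\eta'_\gamma$. If $\eta'_\gamma=\eta_\gamma$, it equals $U(\eta)\cap\gamma=\gamma$. If $\eta'_\gamma=\emptyset$, it equals $U(\emptyset)\cap\gamma=\emptyset$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:polymer}
Let $\eta$ be a finite configuration.
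\begin{enumerate}
\item[$(i)$] Every polymer $\gamma$ satisfies $K|\gamma^R|\le5^dm(\gamma)$ and is isolated.
\item[$(ii)$] Every free point $p$ satisfies $W(\{p\},\eta\setminus\{p\})\ge-\overline\Psi\,(K|Q_R|)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=U(\eta)$ and $\gamma_0=U_0(\eta)\cap\gamma$. By the Vitali covering lemma, there are disjoint heavy cubes $Q_{r_i}(x_i)\subset\gamma$ such that the cubes $Q_{3r_i}(x_i)$ cover $\gamma_0$. Since $r_i\ge R$, the cubes $Q_{4r_i}(x_i)$ cover $\gamma_0^R$, so
\[
K|\gamma_0^R|\le4^d\sum_iK|Q_{r_i}|\le4^dm(\gamma).
\]
By \eqref{eq:local} with $\eta'=\eta$, we have $F_\eta(\gamma)\ge F_\eta(\gamma_0)\ge-K|\gamma_0^R|$. Therefore $K|\gamma^R|\le(1+4^d)m(\gamma)\le5^dm(\gamma)$.

To check \eqref{eq:iso1}, let $1\le s\le R$. A union of cubes of radius $R$ meets each line parallel to a coordinate axis in intervals of at least $2R+1$ sites. Extending these intervals by $s$ at both ends multiplies the size of the set by at most $1+s/R$, and gives another union of cubes of radius $R$. Doing this in each direction, we find $|\gamma^{R+s}|\le(1+s/R)^d|\gamma^R|$. Now $\gamma^s\setminus\gamma$ is disjoint from $U$, so the inequality $F_\eta(U\cup\gamma^s)\le F_\eta(U)$ gives
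\[
m(\gamma^s\setminus\gamma)\le K|\gamma^{R+s}\setminus\gamma^R|\le2^d\frac sRK|\gamma^R|\le10^d\frac sRm(\gamma).
\]

To check \eqref{eq:iso2}, let $x\in\gamma$ and $s\ge R$, and suppose that $Q_s(x)\not\subset\gamma$. Then $Q_s(x)$ contains a site $y$ at distance one from $\gamma$. This site is not in $U$, so the cube $Q_{2s}(y)\supset Q_s(x)$ is not heavy. Hence $m(Q_s(x)\setminus\gamma)\le2^dK|Q_s|$, which also holds trivially if $Q_s(x)\subset\gamma$. Summing over $x$ and using $K|\gamma|\le5^dm(\gamma)$ proves $(i)$.

For $(ii)$, let $p\in\Delta_x$ with $x\notin U$. No cube centred at $x$ is heavy, so $m(Q_s(x))\le K|Q_R||Q_s|$ for every $s\ge0$. By \eqref{eq:layer} with $r=0$, we get $\sum_y\Psi(\|x-y\|)n_y^2\le K|Q_R|\overline\Psi$. The claim follows from (C2) and the Cauchy--Schwarz inequality.
\end{proof}

We can now prove the theorem. The proof uses two further lemmas, which are stated and proved right after it.

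\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda$ be bounded, let $\tau\subset\Lambda^c$ be finite, and let $\eta$ have law $\mu_\Lambda^\tau$, with $f$ as in \eqref{eq:f}. We apply the construction above to $\eta\cup\tau$. A polymer $\gamma$ is a \emph{bulk polymer} if $\tau_\gamma=\emptyset$, and a \emph{boundary polymer} otherwise. Let $\eta^{\mathrm b}$ be the set of points of $\eta$ in bulk polymers, let $\eta^{\mathrm f}$ be the set of free points in $\eta$, and put $\eta^\circ=\eta^{\mathrm b}\cup\eta^{\mathrm f}$. We first prove that
\begin{equation}\label{eq:bulk}
\text{the law of }\eta^\circ\text{ is dominated by }\Pi_{2t+\lambda_1},\qquad\text{where }\lambda_1=z\exp\big(\overline\Psi(K|Q_R|)^{1/2}\big).
\end{equation}

\emph{Bulk polymers.} List the non-empty finite $2R$-connected sets as $\gamma_1,\gamma_2,\dots$, and put
\[
D_j=\Delta_{\gamma_j},\qquad a_j=\big(4e|Q_{2R}|\big)^{-|\gamma_j|}.
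\]
Let $\zeta_j=\eta_{\gamma_j}$ if $\gamma_j$ is a bulk polymer, and $\zeta_j=\emptyset$ otherwise. Suppose that $\zeta=\zeta_j\ne\emptyset$. By Lemma~\ref{lem:removal}, deleting $\zeta$ does not change $\zeta_i$ for $i\ne j$. By Lemma~\ref{lem:energy}, Lemma~\ref{lem:polymer}$(i)$ and \eqref{eq:K},
\[
f(\eta)\le t^{|\zeta|}\exp\Big(\big(\kappa-2-\tfrac A45^{-d}K\big)|\gamma_j|\Big)f(\eta\setminus\zeta)\le a_je^{-2|\gamma_j|}t^{|\zeta|}f(\eta\setminus\zeta).
\]
Lemma~\ref{lem:peierls} shows that $(\zeta_j)$ is a packing with weights $a_je^{-2|\gamma_j|}t^{|\zeta|}\dd\zeta$. Counting connected sets gives $\sum_ja_j\one_{D_j}\le\sum_{k\ge1}4^{-k}<1/2$. By Lemma~\ref{lem:embed} below, the law of $\eta^{\mathrm b}=\bigcup_j\zeta_j$ is dominated by $\Pi_{2t}$.

\emph{Free points.} Let $\sigma=\eta\setminus\eta^{\mathrm f}$. By \eqref{eq:split}, the conditional density of $\eta^{\mathrm f}$ given $\sigma$ is proportional to
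\[
h(\xi)=f(\sigma\cup\xi)\,\one\{(\sigma\cup\xi)^{\mathrm f}=\xi\}.
\]
By Lemma~\ref{lem:removal}, if the indicator equals one at $\xi\cup\{p\}$, then it equals one at $\xi$. Together with Lemma~\ref{lem:polymer}$(ii)$, this gives $h(\xi\cup\{p\})\le\lambda_1h(\xi)$. By Theorem~\ref{thm:GK}, the conditional law of $\eta^{\mathrm f}$ is dominated by $\Pi_{\lambda_1}$. Lemma~\ref{lem:removal} also shows that $\eta^{\mathrm b}$ is a function of $\sigma$. Hence, for bounded increasing $G$,
\[
\mathbb E[G(\eta^\circ)]\le\mathbb E\int G(\eta^{\mathrm b}\cup\xi)\,\Pi_{\lambda_1}(\dd\xi)\le(\Pi_{2t}*\Pi_{\lambda_1})[G],
\]
which proves \eqref{eq:bulk}. Since $K\le C(1+\log^+z)^2$, we have $2t+\lambda_1\le\lambda:=Cz(1+z)^C$ for a suitable $C$. If $\tau=\emptyset$, then $\eta^\circ=\eta$, and we conclude that $\mu_\Lambda\preceq\Pi_\lambda$.

\emph{Infinite volume.} Now let $\eta$ be sampled from a tempered Gibbs measure $\mu$. Let $G$ be increasing, take values in $[0,1]$, and depend only on $\eta\cap\Lambda_k$. For $M>L>k$, form $\eta^\circ$ from $\eta\cap\Lambda_L$, using the finite boundary condition $\eta\cap(\Lambda_M\setminus\Lambda_L)$.

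We have $G(\eta)=G(\eta^\circ)$ unless a boundary polymer meets $Q_k$. Such a polymer $\gamma$ has at least $(L-k)/(2R)$ sites and satisfies $m_\eta(\gamma)\ge5^{-d}K|\gamma|$. By Lemma~\ref{lem:moment} below, Markov's inequality and \eqref{eq:K}, a fixed set $\gamma$ has this much mass with probability at most $(4e|Q_{2R}|)^{-|\gamma|}$. A union bound, the Gibbs property in $\Lambda_L$ and \eqref{eq:bulk} now give
\begin{equation}\label{eq:infinite}
\mu[G]\le\Pi_\lambda[G]+\int\big\|\mu_{\Lambda_L}^{\eta\setminus\Lambda_L}-\mu_{\Lambda_L}^{\eta\cap(\Lambda_M\setminus\Lambda_L)}\big\|_{\mathrm{TV}}\,\mu(\dd\eta)+|Q_k|\sum_{j\ge(L-k)/(2R)}4^{-j}.
\end{equation}
Let $M\to\infty$, using \eqref{eq:tv}, and then let $L\to\infty$. We obtain $\mu[G]\le\Pi_\lambda[G]$, as required.
\end{proof}

The first of the two remaining lemmas embeds a packing in a Poisson process. In it, $|D_j|$ denotes the volume of $D_j$.

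\begin{lemma}\label{lem:embed}
Let $0<t\le1$, and let $a_j\ge0$ satisfy $\sum_ja_j\one_{D_j}\le1/2$. If $(\zeta_j)$ is a packing with weights $a_je^{-2|D_j|}t^{|\zeta|}\dd\zeta$, then the law of $\bigcup_j\zeta_j$ is dominated by $\Pi_{2t}$.
\end{lemma}

\begin{proof}
Define functions on $\Lambda$ by
\[
g_j=2t\prod_{i\le j}(1-a_i\one_{D_i}),
\]
so that $t\le g_j\le2t$. Fix $J$. We prove by backward induction on $j$ that $\mathcal L_j\preceq\Pi_{g_j}$ almost surely. The case $j=J$ is trivial, and the case $j=0$ implies the lemma.

Assume the claim for $j$, and condition on $\zeta_1,\dots,\zeta_{j-1}$. If $\zeta_j=\zeta\ne\emptyset$, then the later configurations avoid $D_j$, so $\mathcal L_j^\zeta\preceq\Pi_{g_j\one_{D_j^c}}$. Since $g_j=g_{j-1}$ outside $D_j$, the recursion \eqref{eq:recursion} gives
\begin{equation}\label{eq:step}
\mathcal L_{j-1}\preceq\nu_j*\Pi_{g_{j-1}\one_{D_j^c}}+(1-|\nu_j|)\,\Pi_{g_j}.
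\end{equation}
On configurations in $D_j\cap\Lambda$, the measure $\Pi_{g_{j-1}\one_{D_j}}$ has density at least $e^{-2|D_j|}t^{|\zeta|}$. Hence $\nu_j$ has a density $h$ with respect to this measure such that $0\le h\le a_j$. By the independence of a Poisson process on disjoint sets,
\begin{equation}\label{eq:decomp}
\Pi_{g_{j-1}}(\dd\omega)=\big(\nu_j*\Pi_{g_{j-1}\one_{D_j^c}}\big)(\dd\omega)+\big(1-h(\omega\cap D_j)\big)\Pi_{g_{j-1}}(\dd\omega).
\end{equation}
The last measure in \eqref{eq:decomp} has mass $1-|\nu_j|$. Adding a point $p$ to $\omega$ multiplies its density with respect to $\dd\omega$ by at least $g_{j-1}(p)(1-a_j\one_{D_j}(p))=g_j(p)$. By Theorem~\ref{thm:GK}, its normalisation dominates $\Pi_{g_j}$. Comparing \eqref{eq:step} with \eqref{eq:decomp} gives $\mathcal L_{j-1}\preceq\Pi_{g_{j-1}}$.
\end{proof}

The second lemma is a form of Ruelle's probability estimate \cite{Ruelle}. We include a proof, along the lines of his, because we need the dependence on $z$.

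\begin{lemma}\label{lem:moment}
For every tempered Gibbs measure $\mu$ and every finite $S\subset\Z^d$,
\[
\mathcal M(S):=\mu\big[e^{\frac A8m(S)}\big]\le e^{3\kappa|Q_R||S|}.
\]
\end{lemma}

\begin{proof}
Fix $x\in S$. Put $\theta_r=m(Q_r(x))/|Q_r|$ and $\theta=\sup_{r\ge R}\theta_r$, which is almost surely finite. If $\theta\le16\kappa/A$, then $\frac A8n_x^2\le2\kappa|Q_R|$. This event contributes at most $e^{2\kappa|Q_R|}\mathcal M(S\setminus\{x\})$ to $\mathcal M(S)$.

If $\theta>16\kappa/A$, choose $r\ge R$ with $(1+1/R)\theta_r\ge\theta$, and write $Q=Q_r(x)$. For $1\le s\le R$,
\[
m(Q^s\setminus Q)\le\theta|Q_{r+s}|-m(Q)\le\big((1+s/R)^{d+1}-1\big)m(Q)\le2^{d+1}\frac sRm(Q),
\]
and for $s\ge R$,
\[
\sum_{y\in Q}m(Q_s(y))\le\min\{|Q_r|,|Q_s|\}\,\theta|Q_{r+s}|\le2^{d+1}|Q_s|\,m(Q).
\]
So, for some $r\ge R$, the following event $E_r$ occurs: the cube $Q=Q_r(x)$ is isolated and $\frac A8m(Q)\ge\kappa|Q|$.

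Apply the Gibbs property in $\Delta_Q$, noting that the normalising constant of \eqref{eq:f} is at least one. By Lemma~\ref{lem:energy},
\[
\mu\big[e^{\frac A8m(Q)}\one_{E_r}\,\big|\,\eta\setminus\Delta_Q\big]\le\int_{\zeta\subset\Delta_Q}e^{(\kappa-2)|Q|-\kappa|Q|}\,\dd\zeta=e^{-|Q_r|}.
\]
Since $m(S)\le m(Q)+m(S\setminus Q)$, the event $E_r$ contributes at most $e^{-|Q_r|}\mathcal M(S\setminus\{x\})$. Summing over $r$, we get
\[
\mathcal M(S)\le\big(e^{2\kappa|Q_R|}+1\big)\mathcal M(S\setminus\{x\})\le e^{3\kappa|Q_R|}\mathcal M(S\setminus\{x\}),
\]
and the lemma follows by induction on $|S|$.
\end{proof}

\section{Domination at low activity}\label{sec:low}

In the previous section, free points were removed one at a time, which loses a constant factor for each of them. To reach the constant $e^B$, we have to remove whole groups of interacting particles at once.

Fix an integer $\ell\ge1$. A \emph{dyadic cube} of generation $k\ge0$ is a set $I=2^k\ell\,(x+[0,1)^d)$ with $x\in\Z^d$. The cubes of generation $0$ are called \emph{cells}. Two cubes of the same generation are \emph{adjacent} if their closures meet, and $3I$ denotes the union of $I$ and the cubes adjacent to it. A cube $I$ of generation $k$ is \emph{full} for a finite configuration $\zeta$ if $|\zeta\cap I|\ge2^{kd}$. The \emph{territory} of $\zeta$ is
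\[
T(\zeta)=\bigcup_{I\text{ full for }\zeta}3I .
\]
It contains $\zeta$ and increases with $\zeta$. Since the maximal full cubes are disjoint,
\begin{equation}\label{eq:cells}
T(\zeta)\text{ consists of at most }3^d|\zeta|\text{ cells.}
\end{equation}
A partition of a configuration into non-empty parts is \emph{separated} if the territories of the parts are pairwise disjoint. A \emph{cluster} is a non-empty finite configuration that has no separated partition with two or more parts.

\begin{lemma}\label{lem:clusters}
There is a constant $C_d$, depending only on $d$, such that the following hold.
\begin{enumerate}
\item[$(i)$] Every finite configuration $\eta$ has exactly one separated partition into clusters. We call its parts the components of $\eta$.
\item[$(ii)$] The territory of a cluster is a connected union of cells. The clusters with $N$ points whose territory contains a given cell have total $\dd\zeta$-measure at most $(C_d\ell^d)^N$.
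\item[$(iii)$] Every component $\zeta$ of $\eta$ satisfies $W(\zeta,\eta\setminus\zeta)\ge-12^d\,\overline\Psi\,\ell^{-d}|\zeta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a separated partition of $\eta$ with as many parts as possible. Since $T$ is increasing, its parts are clusters. For the same reason, a separated partition of $\eta$ induces a separated partition of every subset. Hence a cluster contained in $\eta$ lies in a single part of every separated partition, and this gives uniqueness in $(i)$.

For $(ii)$, partition $\zeta$ according to the connected components of $T(\zeta)$. A cube $I$ that is full for one part is full for $\zeta$ and contains a point of that part, so $3I$ lies in the corresponding component of $T(\zeta)$. The partition is therefore separated. Every component of $T(\zeta)$ contains a point of $\zeta$, so there is only one if $\zeta$ is a cluster. Summing over the possible territories and using \eqref{eq:cells}, we bound the measure in question by
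\[
\sum_{k\le3^dN}(3^de)^k\frac{(k\ell^d)^N}{N!}\le(C_d\ell^d)^N .
\]

For $(iii)$ we use a Calder\'on--Zygmund stopping argument. Let $p\in\zeta$, and let $I_k$ be the cube of generation $k$ that contains $p$. Let $I$ be one of the $3^d$ cubes of generation $k$ in $3I_k$. Then $p\in3I\cap T(\zeta)$, so $I$ is not full for any other component $\zeta'$. For $k=0$, this says that $\eta\setminus\zeta$ has no point in $3I_0$.

For general $k$, the set $\zeta'\cap I$ is covered by the maximal dyadic subcubes of $I$ that are full for $\zeta'$. The parent of such a subcube lies in $I$ and is not full, so the subcube contains at most $2^d$ times as many points of $\zeta'$ as it has cells. All these subcubes are disjoint, also for different $\zeta'$, because the territories are disjoint. Hence $|(\eta\setminus\zeta)\cap3I_k|\le6^d2^{kd}$.

If $p\in\Delta_x$ and $q\in\Delta_y\setminus3I_k$, then $\|x-y\|\ge2^k\ell$. Grouping the points $q$ according to the sets $3I_{k+1}\setminus3I_k$, we obtain
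\[
-W(\{p\},\eta\setminus\zeta)\le\sum_{k\ge0}6^d2^{(k+1)d}\Psi(2^k\ell)=12^d\ell^{-d}\sum_{k\ge0}(2^k\ell)^d\Psi(2^k\ell)\le12^d\ell^{-d}\,\overline\Psi .
\]
In the last step we used that the disjoint shells $\{v:2^{k-1}\ell<\|v\|\le2^k\ell\}$ contain at least $(2^k\ell)^d$ sites each. Summing over $p\in\zeta$ proves $(iii)$.
\end{proof}

We next give a replacement for Lemma~\ref{lem:embed}. Return to the setting of Definition~\ref{def:packing}, and suppose that $u=(u_j)$ satisfies $\sum_j|u_j|<\infty$. The \emph{hard-core gas} $P_u$ is the probability measure defined, together with its normalising constant $Z(u)$, by
\begin{equation}\label{eq:gas}
Z(u)\,P_u[G]=\sum_{\mathcal J}\int G\Big(\bigcup_{j\in\mathcal J}\zeta_j\Big)\prod_{j\in\mathcal J}u_j(\dd\zeta_j).
\end{equation}
The sum is over the finite, possibly empty, sets of indices $\mathcal J$ for which the sets $D_j$, $j\in\mathcal J$, are pairwise disjoint. We write $i\sim j$ if $D_i\cap D_j\ne\emptyset$, so in particular $j\sim j$.

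\begin{lemma}\label{lem:gas}
If $(\zeta_j)$ is a packing with weights $\exp(-\sum_{i\sim j}|u_i|)\,u_j$, then the law of $\bigcup_j\zeta_j$ is dominated by $P_u$.
\end{lemma}

\begin{proof}
Given $\zeta_1,\dots,\zeta_j$, call an index $i>j$ \emph{available} if there is no $k\le j$ with $k\sim i$ and $\zeta_k\ne\emptyset$. Call a sequence of measures $v$ \emph{admissible at time $j$} if $0\le v_i\le u_i$ for every $i$, and $v_i=u_i$ for every available $i$. Fix $J$. We prove by backward induction that, almost surely, $\mathcal L_j\preceq P_v$ for every $v$ that is admissible at time $j$. The case $j=J$ is trivial, and the case $j=0$ implies the lemma.

Assume the claim for $j$. Condition on $\zeta_1,\dots,\zeta_{j-1}$, and let $v$ be admissible at time $j-1$. If $j$ is not available, then $\zeta_j=\emptyset$ and $v$ remains admissible at time $j$, so we are done.

Otherwise, $v_j=u_j$. Let $v'$ be obtained from $v$ by setting $v_i'=0$ for all $i\sim j$. From \eqref{eq:gas},
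\[
Z(v)\le Z(v')\prod_{i\sim j}(1+|v_i|)\le Z(v')\exp\Big(\sum_{i\sim j}|u_i|\Big).
\]
By the assumption on the weights, the measure
\[
v_j''=v_j-\frac{Z(v)}{Z(v')}\,\nu_j
\]
is non-negative. Put $v_i''=v_i$ for $i\ne j$. In the expression \eqref{eq:gas} for $Z(v)P_v$, the terms with $j\in\mathcal J$ add up to $Z(v')\,v_j*P_{v'}$, and the other terms do not involve $v_j$. Hence $Z(v)P_v=Z(v)\,\nu_j*P_{v'}+Z(v'')P_{v''}$. Dividing by $Z(v)$ and comparing total masses, we get
\begin{equation}\label{eq:gasstep}
P_v=\nu_j*P_{v'}+(1-|\nu_j|)\,P_{v''}.
\end{equation}
At time $j$, the sequence $v'$ is admissible if $\zeta_j\ne\emptyset$, and $v''$ is admissible if $\zeta_j=\emptyset$. The induction hypothesis, \eqref{eq:recursion} and \eqref{eq:gasstep} give $\mathcal L_{j-1}\preceq P_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We start with $(i)$. Let $z\le1$ and $\ell=\lceil z^{-1/(2d)}\rceil$, so that $z^{-1/2}\le\ell^d\le2^dz^{-1/2}$. Put
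\[
C_1=12^d\,\overline\Psi,\qquad C_2=4\cdot6^dC_de^B,\qquad\lambda=z\exp\big(B+(C_1+C_2)\sqrt z\big).
\]
We take $z$ so small that $\lambda\le2e^Bz$ and $C_d\ell^d\lambda\le1/2$. It suffices to prove domination by $\Pi_\lambda$.

Fix a bounded set $\Lambda$. List the non-empty finite unions of cells as $D_1,D_2,\dots$, and let $u_j$ be the restriction of $\lambda^{|\zeta|}\dd\zeta$ to the clusters $\zeta\subset\Lambda$ with $T(\zeta)=D_j$. By Lemma~\ref{lem:clusters}$(i)$ and repeated use of \eqref{eq:split}, the right-hand side of \eqref{eq:gas} equals $\int_{\eta\subset\Lambda}G(\eta)\lambda^{|\eta|}\dd\eta$. Thus $P_u$ is the Poisson process of intensity $\lambda$ in $\Lambda$. By \eqref{eq:cells} and Lemma~\ref{lem:clusters}$(ii)$, every cluster $\zeta$ with territory $D_j$ satisfies
\begin{equation}\label{eq:KP}
\sum_{i\sim j}|u_i|\le3^d|\zeta|\sum_{N\ge1}(C_d\ell^d\lambda)^N\le C_2\sqrt z\,|\zeta| .
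\end{equation}

Let $\tau\subset\Lambda^c$ be finite, and let $\eta$ have law $\mu_\Lambda^\tau$. Let $\zeta_j$ be the component of $\eta\cup\tau$ with territory $D_j$, provided that there is one and that it is disjoint from $\tau$. Otherwise, let $\zeta_j=\emptyset$. By the uniqueness in Lemma~\ref{lem:clusters}$(i)$, deleting a component leaves the other components unchanged. By Lemma~\ref{lem:clusters}$(iii)$, we may apply Lemma~\ref{lem:peierls} with
\[
w_j(\zeta)=z^{|\zeta|}e^{-H(\zeta)+C_1\sqrt z|\zeta|}\,\one\{\zeta\subset\Lambda\text{ is a cluster and }T(\zeta)=D_j\}.
\]
We have $-H(\zeta)\le B|\zeta|$ for almost every $\zeta$. Together with \eqref{eq:KP} and the definition of $\lambda$, this gives $w_j(\zeta)\dd\zeta\le\exp(-\sum_{i\sim j}|u_i|)u_j(\dd\zeta)$. By Lemma~\ref{lem:gas}, the law of $\eta^\circ:=\bigcup_j\zeta_j$ is dominated by $\Pi_\lambda$. Taking $\tau=\emptyset$ yields $\mu_\Lambda\preceq\Pi_\lambda$.

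For a tempered Gibbs measure $\mu$, we repeat the argument leading to \eqref{eq:infinite} with this new definition of $\eta^\circ$. Only the last term changes. It is now the probability that some component of $\eta\cap\Lambda_M$ meets both $\Lambda_k$ and $\Lambda_L^c$. Such a component has a connected territory, so by \eqref{eq:cells} it has at least $N_L=(L-k)/(3^d\ell)$ points. By Theorem~\ref{thm:main}, we have $\mu\preceq\Pi_{C_3z}$ for some $C_3$ and all $z\le1$. The number of subsets of $\eta$ that are clusters, meet $\Lambda_k$ and have at least $N_L$ points is an increasing function of $\eta$. By Lemma~\ref{lem:clusters}$(ii)$, its expectation is therefore at most
\[
|Q_k|\sum_{N\ge N_L}(C_3C_d\ell^dz)^N .
\]
If $z$ is small enough, then $C_3C_d\ell^dz<1$, and this bound tends to zero as $L\to\infty$. This proves $(i)$.

For $(ii)$, put $C_\phi=\int|1-e^{-\phi(p)}|\,\dd p$. By the definition of $B$, there are $n\ge1$ and a set $E$ of $n$-point configurations in a bounded region such that $E$ has positive measure and $e^{-H}\ge(1-\varepsilon/2)^ne^{nB}$ on $E$. Suppose that $\mu\preceq\Pi_\lambda$. The Gibbs property and \eqref{eq:split} give
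\[
\int_Ez^ne^{-H(\zeta)}\mu\big[e^{-W(\zeta,\eta)}\big]\dd\zeta=\mu\big[\#\{\zeta\subset\eta:\zeta\in E\}\big]\le\lambda^n\int_E\dd\zeta .
\]
Moreover, $e^{-W(\zeta,\eta)}\ge1-\sum_{p\in\zeta}\sum_{q\in\eta}|1-e^{-\phi(p-q)}|$, so $\mu[e^{-W(\zeta,\eta)}]\ge1-n\lambda C_\phi$. Hence
\[
\lambda^n\ge\big((1-\varepsilon/2)e^Bz\big)^n(1-n\lambda C_\phi).
\]
Since $n$ does not depend on $z$, this rules out $\lambda<(1-\varepsilon)e^Bz$ once $z$ is small.
\end{proof}

\begin{remark}
The finite-volume part of Theorem~\ref{thm:low}$(i)$ does not use superstability. It holds for every potential that satisfies \textup{(C2)} and has $B<\infty$.
\end{remark}

\section{Corollaries and applications}\label{sec:app}

Theorem~\ref{thm:main} transfers every upper bound on an increasing functional from the Poisson process to the gas. Applied to factorial moments, it gives back Ruelle's bound. We close with an application to continuum percolation.

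Let $d\ge2$. In the \emph{Boolean model} over a point process, a ball is centred at each point, and the radii are independent copies of a positive random variable $\mathsf r$, independent of the points. The model \emph{percolates} if the union of the balls has an unbounded connected component. For constant radii, absence of percolation at low activity was proved by M\"urmann \cite{Murmann} for finite-range pair potentials, and by Stucki \cite{Stucki} for locally stable processes. In the Poisson case, Gou\'er\'e \cite{Gouere} proved that there is $c_d>0$ such that the Boolean model over $\Pi_\lambda$ almost surely does not percolate when $\lambda\,\mathbb E[\mathsf r^d]<c_d$.

\begin{corollary}
Let $d\ge2$, let $\phi$ satisfy \textup{(C1)} and \textup{(C2)}, and let $C$ be as in Theorem~\ref{thm:main}. If
\[
Cz(1+z)^C\,\mathbb E[\mathsf r^d]<c_d,
\]
then the Boolean model over any tempered Gibbs measure almost surely does not percolate. In particular, if $\mathbb E[\mathsf r^d]<\infty$, then there is no percolation at low activity, and at any given activity there is none once the radii are multiplied by a small enough constant.
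\end{corollary}

\begin{proof}
Realise the Gibbs process as a subset of a Poisson process of intensity $Cz(1+z)^C$, and attach independent radii to the Poisson points. The Boolean model over the Gibbs process is then contained in the one over the Poisson process, to which Gou\'er\'e's theorem applies.
\end{proof}

The moment condition cannot be relaxed. If $\mathbb E[\mathsf r^d]=\infty$, then the Boolean model over any stationary, almost surely non-empty point process covers $\R^d$ \cite[Chapter 7]{MR}.

\end{document}
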